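# Radiative corrections to the quark mass in the three-state Potts field theory beyond the two-kink approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A weak magnetic field $h$ shifts the masses of the kinks ("quarks") of the ferromagnetic three-state Potts Field Theory (PFT). The shift of order $h^2$ is a sum over $n$-kink intermediate states. Only its first term, $n=2$, has been known, and only numerically. We prove the conjectured value $-4/27$ of this term and derive a finite formula for all the others. Each consists of a light-cone integral and a contact term, and the contact terms add up to a combination of the exact magnetic susceptibilities. The three-kink term is given explicitly. A quadrature by hand puts it at about $+0.12$ for the confined quarks, so that it cancels roughly four fifths of the two-kink term. We also show that the quark mass has a correction linear in $h$.

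## 1. Introduction

A magnetic field that lifts the degeneracy between the vacua of a two-dimensional integrable theory confines its kinks into bound states [1]. At weak field, the masses of these bound states depend on the string tension and on the renormalized mass $m_q$ of the kinks, which are called quarks in this context. In the Ising Field Theory (IFT), the $h^2$ correction to $m_q$ was computed by Fonseca and Zamolodchikov [2]. Rutkevich [3] showed that the $h^3$ correction vanishes.

The three-state PFT is the simplest model with both mesons and baryons [4]. Their masses have been calculated to leading order [5, 6] and studied numerically [7]. More recent work treats the Potts spin chain [8]. To our knowledge, the only calculation of the quark self-energy in the PFT is still that of [3]. There the form factor expansion of the $h^2$ correction was truncated at two-kink intermediate states. The resulting integral was evaluated numerically and conjectured to equal $-4/27$. The terms with three or more kinks contain products of kinematic poles and were left open.

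The first aim of this paper is to prove the conjecture. The second is to remove the truncation. The difficulty is that $m_q$ is defined at infinite momentum, and this limit cannot be taken under the integral sign. Virtual kinks that carry a vanishing fraction of the momentum leave a finite contact term, which is absent in the IFT. We calculate it for every $n$.

Kinematic poles in second-order Form Factor Perturbation Theory (FFPT) [9] were treated earlier by Takács and by Pozsgay and Takács [10], in finite volume and for a particle at rest. The idea that modes of zero light-cone momentum act through vacuum quantities is familiar from light-front quantization [11].

Section 2 defines the model and the quark mass, and Section 3 collects the form factors. The mass corrections are calculated in Section 4 and summarized in Section 5. Two appendices contain the infinite-momentum limit and the numerical estimate.

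## 2. Potts Field Theory

### 2.1. Ordered phase at $h=0$

The Hamiltonian is
$$
\mathcal H=\mathcal H_0-h\int dx\,\sigma_3(x),\qquad \sigma_3=\tfrac13(\sigma+\bar\sigma).
$$
At $h=0$ there are three vacua $a\in\mathbb Z_3$, with $\langle\sigma\rangle_a=\upsilon^a\langle\mu\rangle$ and $\upsilon=e^{2\pi i/3}$. The kink $K_{ab}$ has vacuum $a$ on its left, vacuum $b$ on its right, and charge $b-a=\pm1$.

We set the kink mass to $m=1$, so that $\omega(p)=\sqrt{p^2+1}$, and normalize states by $\langle\theta|\theta'\rangle=2\pi\delta(\theta-\theta')$. The expansion parameter is $\lambda=h\langle\mu\rangle/m^2$, as in [3].

By the symmetry $a\to-a$, it suffices to consider an external kink with $b=a+1$. Let $c=b+1$ be the third vacuum, and put
$$
\kappa=\upsilon^c+\upsilon^{-c}=\begin{cases}-1&\text{for }K_{01},K_{10},K_{02},K_{20},\\ \ \ 2&\text{for }K_{12},K_{21}.\end{cases}\tag{2.1}
$$
The kinks with $\kappa=-1$ are the confined quarks considered in [3]. Those with $\kappa=2$ remain stable particles at $h<0$ [4].

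The scattering amplitudes are [12]
$$
S_{++}(\theta)=S_{--}(\theta)=\frac{\sinh\frac12(\theta+2\pi i/3)}{\sinh\frac12(\theta-2\pi i/3)},\qquad S_{+-}(\theta)=S_{++}(i\pi-\theta).
$$
For $\epsilon=\pm1$ and $\theta\to+\infty$ they behave as
$$
S_{+\epsilon}(\theta)=\upsilon^{\epsilon}\left[1+i\sqrt3\,e^{-\theta}+O(e^{-2\theta})\right].\tag{2.2}
$$

### 2.2. Quark mass at $h\ne0$

We use the definition of [3]. The field is switched on in an interval of length $\ell$, so that the perturbation is $hV$ with $V=-\int_{-\ell/2}^{\ell/2}\sigma_3\,dx$. The one-kink block of the effective Hamiltonian is $h\langle p'|V|p\rangle$ at first order. At second order it is
$$
-\frac{h^2}{2}\sum_{q}\langle p'|V|q\rangle\langle q|V|p\rangle\left[\frac1{E_q-\omega(p)}+\frac1{E_q-\omega(p')}\right],\tag{2.3}
$$
where $q$ runs over the states with $n\ge2$ kinks.

One subtracts the mean energy of the vacua $a$ and $b$ and lets $\ell\to\infty$. The block then becomes $2\pi\mathcal E(p)\delta(p-p')$ plus a multiple of $\delta'(p-p')$, which is the linear potential. The quark mass is
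$$
m_q^2=\lim_{p\to\infty}2p\,[\mathcal E(p)-p]=1+a_1\lambda+a_2\lambda^2+\dots,\qquad a_2=\sum_{n\ge2}a_{2,n}.\tag{2.4}
$$
Here $a_{2,n}$ comes from the $n$-kink states in (2.3). As in [3], the limit is taken term by term.

## 3. Form factors in the three-state PFT

By duality, the form factors of $\mathcal O=3\sigma_3/\langle\mu\rangle$ with right vacuum $b$ are
$$
F^{(b)}=\upsilon^bF^\mu+\upsilon^{-b}F^{\bar\mu}.\tag{3.1}
$$
Here $F^\mu$ are the form factors of the disorder operator $\mu/\langle\mu\rangle$, found by Kirillov and Smirnov [13] (see also [14]). One obtains $F^{\bar\mu}$ by reversing all charges. We need two general properties.

**Kinematic poles.** Let $\Lambda$ be a neutral set of kinks with rapidities $\theta_j$ and charges $\epsilon_j$. Let $\theta_0,\theta_1$ belong to kinks of charge $+$, and put $z=\theta_1-\theta_0$. The crossing relation and the residue axiom give
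$$
\langle\theta_0|\mathcal O|\theta_1,\Lambda\rangle=\frac{iL}{z+i0}-\frac{iR}{z-i0}+W,\tag{3.2}
$$
$$
L=F^{(a)}(\Lambda)\prod_{j\in\Lambda}S_{+\epsilon_j}(\theta_1-\theta_j),\qquad R=F^{(b)}(\Lambda),
$$
where $W$ is regular at $z=0$. There is one such pole term for every incoming kink of charge $+$.

**Boundedness and clustering.** Away from the poles, the form factors and their derivatives are bounded. If $\Lambda$ is boosted so that $u=\sum_\Lambda e^{\theta_j-\theta_0}\to0$, then
$$
F^\mu(\theta_0+i\pi,\theta_1,\Lambda)=F^\mu(\theta_0+i\pi,\theta_1)\left[F^\mu(\Lambda)+O(u\ln u)\right].\tag{3.3}
$$
For up to four particles, which is enough for $n\le3$, this can be read from the formulas below. For more particles we use it as the standard cluster property of a relevant scaling field [15].

To write the form factors, define for real arguments
$$
D(t)=-\frac{\sqrt3}{2\pi}\int_0^t\frac{\ln|s|\,ds}{1-s+s^2},\qquad g(x,y)=(x^2-xy+y^2)^{1/3}e^{-D(x/y)}.\tag{3.4}
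$$
The function $\pi D(t)$ is the Bloch–Wigner dilogarithm of $te^{i\pi/3}$. Since $D(1/t)=D(t)$, the function $g$ is symmetric.

The minimal solution of $\mathcal G(\theta)=S_{+-}(\theta)\mathcal G(-\theta)=\mathcal G(2\pi i-\theta)$ is fixed by
$$
\frac{\mathcal G'(\theta)}{\mathcal G(\theta)}=\frac{\frac23\sinh\theta+\frac{\sqrt3}{2\pi}(\theta-i\pi)}{2\cosh\theta-1},\qquad \mathcal G(\theta)\simeq e^{(\theta-i\pi)/3}\ \text{ as }\operatorname{Re}\theta\to+\infty.
$$
For real $\theta$, integration gives $|\mathcal G(\theta)|=g(e^{\theta/2},e^{-\theta/2})$ and $\mathcal G(\theta+i\pi)=g(e^{\theta/2},-e^{-\theta/2})$. Put
$$
\zeta_{\pm\pm}(\theta)=\frac{\sinh(\theta/2)}{\sinh\frac12(\theta-2\pi i/3)\,\mathcal G(\theta+i\pi)},\qquad \zeta_{\pm\mp}(\theta)=\frac{\mathcal G(\theta)}{2\cosh(\theta/2)}.
$$
Up to a sign and the reflection $\theta\to-\theta$, $\zeta_{++}$ is the function $\zeta_{11}$ of [3, 13]. If $e^\theta=x/y$ is real and $\operatorname{Im}\theta$ equals $0$ or $\pi$, then
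$$
|\zeta_{++}|=\frac{|xy|^{1/3}|x-y|}{\sqrt{x^2+xy+y^2}\;g(x,-y)},\qquad |\zeta_{+-}|=\frac{|xy|^{1/6}g(x,y)}{|x+y|}.\tag{3.5}
$$

Let $Z=\prod_{i<j}\zeta_{\epsilon_i\epsilon_j}(\theta_i-\theta_j)$. In the next three formulas, $x_j$ and $y_j$ stand for $e^{\theta_j}$ for positive and negative charges, respectively. The two- and three-particle form factors are
$$
F^\mu_{+-}=C\,(y/x)^{1/6}Z,\qquad C=-\frac{\sqrt3}{g(1,-1)},\tag{3.6}
$$
$$
F^\mu_{---}=C_3\frac{y_1+y_2+y_3}{(y_1y_2y_3)^{1/3}}Z,\qquad F^{\bar\mu}_{---}=C_3'\frac{y_1y_2+y_1y_3+y_2y_3}{(y_1y_2y_3)^{2/3}}Z.\tag{3.7}
$$
Here $|C_3|=|C_3'|=3^{1/4}g(1,1)$, which is the constant $(2\pi)^{3/2}|c|^{-3}$ in the notation of [3].

The neutral four-particle form factor is
$$
F^\mu_{++--}=C^2\,\frac{(x_1+x_2)(y_1+y_2)+x_1x_2}{(x_1x_2)^{2/3}(y_1y_2)^{1/3}}\,Z.\tag{3.8}
$$
It can be checked directly. The exchange and cyclic axioms follow from those of $\zeta$. The residue (3.2) follows from
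$$
\zeta_{++}(\theta)\zeta_{+-}(\theta+i\pi)=\frac1{2i\sinh\frac12(\theta-\frac{2\pi i}3)},\qquad \zeta_{++}(\theta+i\pi)\zeta_{+-}(\theta)=\frac1{2i\sinh\frac12(\theta-\frac{\pi i}3)},
$$
$$
1-\bar\upsilon\,S_{++}\!\left(\ln\frac{x_1}{x_2}\right)S_{+-}\!\left(\ln\frac{x_1}{y}\right)=\frac{(1-\bar\upsilon)(x_1^2-x_1y-x_2y)}{(x_1-\upsilon x_2)(x_1+\bar\upsilon y)}.
$$
The bounded solution is unique. Indeed, the difference of two solutions would contain the factor $\prod(x_i+y_j)$, of degree two in $x_1$. Boundedness allows only powers of $x_1$ between $-2/3$ and $2/3$ in front of $Z$.

## 4. Quark mass corrections in the ferromagnetic three-state PFT

### 4.1. First order

From (3.1) and (3.6),
$$
F^{(b)}(i\pi,z)=\frac{\sqrt3}{z}\left(\upsilon^{-c}e^{z/6}-\upsilon^ce^{-z/6}\right)\left[1+O(z^2)\right].\tag{4.1}
$$
The pole terms of (3.2) produce the vacuum energy and the linear potential. The regular part of (4.1) at $z=0$ is $\sqrt3\,\kappa/6$. It shifts $\mathcal E(p)$ by $-\lambda\sqrt3\,\kappa/(18\omega)$. Hence
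$$
a_1=-\frac{\kappa}{3\sqrt3}.\tag{4.2}
$$

The regular part itself is known: it is the interface branching coefficient of Delfino and Viti [16]. Its effect on the confined quarks appears to have been overlooked. The $h^2$ term is taken as the leading one in [3], and the absence of a linear term is assumed in Eq. (39) of [5].

### 4.2. Second order

In (2.3) we meet the product of (3.2) at $\theta_0'$ with its complex conjugate at $\theta_0$. The terms $|L|^2$ and $|R|^2$ contain
$$
\frac1{(\theta_1-\theta_0'\pm i0)(\theta_1-\theta_0\mp i0)}=\mp i\pi\,\frac{\delta(\theta_1-\theta_0')+\delta(\theta_1-\theta_0)}{\theta_0'-\theta_0\mp i0}+\mathrm{f.p.}\frac1{z^2}+O(\theta_0'-\theta_0),
$$
where f.p. is the Hadamard finite part.

The first term on the right describes direct propagation. Its part proportional to $\delta(\theta_0'-\theta_0)$ is exactly the subtracted vacuum energy. Its principal-value part is antisymmetric in $p,p'$, while all other factors in (2.3) are symmetric. It therefore contributes only to the linear potential.

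In the remaining terms we set $\theta_0'=\theta_0=0$ and use $(z\pm i0)^{-2}=\mathrm{f.p.}\,z^{-2}\pm i\pi\delta'(z)$. Near a pole the product becomes
$$
\mathcal N=\mathrm{f.p.}\,|F|^2+2\pi\delta'(z)\operatorname{Im}(L\bar R)+2\pi\delta(z)\operatorname{Re}\left[(L+R)\bar W\right],\tag{4.3}
$$
where $F=F^{(b)}(i\pi,\theta_1,\dots,\theta_n)$. Away from the poles, $\mathcal N=|F|^2$. In the IFT one has $L=-R$, so the last two terms vanish and (4.3) reduces to the prescription of [3].

Rapidities are now measured from that of the external kink, whose momentum is $p=\sinh\beta$. For all charges put
$$
x_j=e^{\theta_j},\qquad \xi=\sum_jx_j-1,\qquad \Delta=\sum_j\frac1{x_j}-1,\qquad \varepsilon=e^{-2\beta}.
$$
Momentum conservation reads $\xi=\varepsilon\Delta$, and the energy denominator is $e^{-\beta}\Delta$. Thus
$$
a_{2,n}=-\frac{8\pi}{9}\lim_{\varepsilon\to0}\ \sum_{\text{charges}}\frac1{n!}\int\prod_{j=1}^n\frac{d\theta_j}{2\pi}\,\frac{\delta(\xi-\varepsilon\Delta)}{\Delta}\,\mathcal N.\tag{4.4}
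$$

### 4.3. Two-kink contribution

For $n=2$ both virtual kinks have charge $-$. There are no poles, and we may set $\varepsilon=0$ in (4.4). The variables in (3.7) are then $(-1,x,1-x)$. Their sum vanishes, so only $F^{\bar\mu}$ contributes and the result does not depend on $\kappa$.

The key fact is the following case of the five-term relation for the dilogarithm:
$$
D(x)+D(1-x)+D\!\left(\frac{x}{x-1}\right)=D(1),\qquad 0\le x<1.\tag{4.5}
$$
To prove it, note that $ds/(1-s+s^2)$ changes sign under both $s\to1-s$ and $s\to s/(s-1)$. The derivative of the left-hand side is therefore proportional to $\ln x-\ln(1-x)-\ln\frac{x}{1-x}=0$. At $x=0$ the equality is evident.

With $Q=1-x+x^2$, identity (4.5) says that
$$
g(1,x)\,g(1,1-x)\,g(x,x-1)=g(1,1)\,Q.
$$
Each of the three square roots from (3.5) equals $\sqrt Q$. Hence the modulus of the form factor is algebraic:
$$
|F|=3^{1/4}\,\frac{|(1+x)(2-x)(1-2x)|}{Q^{3/2}}.
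$$
Substitute $2x-1=\sqrt3\tan\varphi$. Then $|F|=2\cdot3^{1/4}|\sin3\varphi|$ and $dx/Q=2\,d\varphi/\sqrt3$. Since $x(1-x)\Delta=Q$,
$$
a_{2,2}=-\frac1{9\pi}\int_0^1\frac{|F|^2}{Q}\,dx=-\frac{8}{9\pi}\int_{-\pi/6}^{\pi/6}\sin^23\varphi\,d\varphi=-\frac4{27}.\tag{4.6}
$$
This proves the conjecture of [3] and extends it to all six kinks.

### 4.4. Contributions of three and more kinks

For $k\ge2$, introduce the spectral sums
$$
\{\chi_k,\ \tilde\chi_k\}=\sum_{\text{charges}}\frac1{k!}\int\prod_{j=1}^k\frac{d\theta_j}{2\pi}\,\frac{2\pi\delta(\sum\sinh\theta_j)}{\sum\cosh\theta_j}\,\left\{|F^\mu|^2,\ F^\mu\,\overline{F^{\bar\mu}}\right\}.
$$
Both are real by charge conjugation. We show in Appendix A that the limit (4.4) exists for every $n\ge3$ and equals
$$
a_{2,n}=\mathcal I_n+\frac{\sqrt3}{27}\left(8\chi_{n-1}-5\kappa\tilde\chi_{n-1}\right).\tag{4.7}
$$
Here $\mathcal I_n$ is the finite part of the light-cone integral:
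$$
\mathcal I_n=\lim_{\eta\to0}\left\{\frac{2(2\chi_{n-1}-\kappa\tilde\chi_{n-1})}{3\pi\eta}-\frac{8\pi}{9}\sum_{\text{charges}}\frac1{n!}\int_0^{1-\eta}\prod_{j=1}^n\frac{dx_j}{2\pi x_j}\,\frac{\delta(\xi)}{\Delta}|F|^2\right\}.\tag{4.8}
$$
The second term in (4.7) is the contact term. It would be lost by setting $\varepsilon=0$ in the integrand.

The contact terms can be summed over $n$. Let $\chi_L$ and $\chi_T$ be the exact susceptibilities $\int d^2x\,\langle\sigma_3(x)\sigma_3(0)\rangle_{\rm conn}$ in the vacua $0$ and $1$. By (3.1),
$$
\chi_L=\tfrac49\langle\mu\rangle^2\sum_k(\chi_k+\tilde\chi_k),\qquad \chi_T=\tfrac29\langle\mu\rangle^2\sum_k(2\chi_k-\tilde\chi_k).
$$
The untruncated second-order amplitude is therefore
$$
a_2=-\frac4{27}+\sum_{n\ge3}\mathcal I_n+\frac1{\sqrt3\,\langle\mu\rangle^2}\times\begin{cases}\frac12(3\chi_L+\chi_T),&\kappa=-1,\\[2pt] 3\chi_T-\chi_L,&\kappa=2.\end{cases}\tag{4.9}
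$$

### 4.5. Thermal perturbation as a check

The contact term can be tested against an exact result. Replace $\mathcal O$ by the energy operator, with coupling $\tau$. This perturbation only changes the mass, and the vacuum energy density is $\rho=-m^2/(2\sqrt3)$ at every temperature [17]. The second-order corrections must therefore satisfy $\delta_2m^2=-2\sqrt3\,\delta_2\rho$.

Conservation of the stress tensor makes $F$ vanish at $\xi=0$ for all $n\ge2$. The light-cone integrals are then zero, and the contact term must give the whole answer.

Let $F_\Lambda=F^{(a)}(\Lambda)=F^{(b)}(\Lambda)$. By (2.2) and (3.2), near a pole and at small $u$,
$$
F\simeq-\sqrt3\,\frac uz\,F_\Lambda+W.
$$
This must vanish at $z\simeq-u$, so $W\to-\sqrt3F_\Lambda$. Formula (A.6) below then gives
$$
\delta_2m^2=-8\pi\tau^2\left(\tfrac{\sqrt3}2-\sqrt3\right)\sum_n\langle\!\langle|F_\Lambda|^2\rangle\!\rangle,\qquad \delta_2\rho=-2\pi\tau^2\sum_n\langle\!\langle|F_\Lambda|^2\rangle\!\rangle,
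$$
with the average defined in (A.2). The exact relation holds term by term.

### 4.6. Three-kink contribution

For $n=3$, take charges $(+,+,-)$ with $x_1+x_2+x_3=1$. Put
$$
r=\frac{1-x_3+x_3^2}{x_1^2+x_1x_2+x_2^2},\qquad G=\frac{g(x_1,x_3)\,g(x_2,x_3)\,g(1,-x_1)\,g(1,-x_2)}{g(x_1,-x_2)\,g(1,x_3)}.
$$
On the light cone, the polynomials in (3.8) and in its charge conjugate become $-(x_1^2+x_1x_2+x_2^2)$ and $-(1-x_3+x_3^2)$. The relative phase of the two terms in (3.1) is $\upsilon^{2b}e^{i\pi/3}=-\upsilon^{2c}$. Also $x_1x_2x_3\Delta=\prod(1-x_j)$. Using (3.5), we obtain
$$
\mathcal I_3=-\frac{C^4}{18\pi^2}(\mathcal A-\kappa\mathcal B),\tag{4.10}
$$
$$
\begin{pmatrix}\mathcal A\\ \mathcal B\end{pmatrix}=\mathrm{f.p.}\iint\frac{(x_1-x_2)^2(1+x_3)^2G^2\,dx_1dx_2}{(1-x_1)^5(1-x_2)^5(1-x_3)}\begin{pmatrix}r\,(x_1x_2)^{2/3}+x_3^{2/3}/r\\ (x_1x_2x_3)^{1/3}\end{pmatrix}.\tag{4.11}
$$
The integral runs over the triangle $x_j>0$. The finite part means cutting off $x_1,x_2<1-\eta$ and dropping the $1/\eta$ term.

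Equations (4.7), (4.10) and (4.11) are exact. We have no closed form for the integrals. The quadrature in Appendix B gives
$$
\mathcal A\approx-13.3,\qquad \mathcal B\approx-5.35,\qquad \chi_2\approx0.0388,\qquad \tilde\chi_2\approx0.0315,
$$
and hence $a_{2,3}\approx0.086-0.037\,\kappa$. The results are collected below.

| Kinks | $a_1$ | $a_{2,2}$ | $a_{2,3}$ | $a_{2,2}+a_{2,3}$ |
|---|---|---|---|---|
| confined, $\kappa=-1$ | $1/(3\sqrt3)$ | $-4/27$ | $\approx0.122$ | $\approx-0.026$ |
| $K_{12},K_{21}$, $\kappa=2$ | $-2/(3\sqrt3)$ | $-4/27$ | $\approx0.013$ | $\approx-0.135$ |

## 5. Conclusions

We have studied the kink mass of the ferromagnetic three-state PFT through second order in the magnetic field, with the following results.

- The two-kink amplitude equals $-4/27$ exactly, for every kink.
- All higher terms of the form factor expansion have a finite infinite-momentum limit, given by (4.7). Their contact parts are summed exactly in (4.9).
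- The three-kink term is given by (4.7), (4.10) and (4.11). For the confined quarks, our numerical estimate shows that it changes the value $a_2\approx-0.148$ of [3] to about $-0.03$.
- The leading correction to the quark mass is the linear term (4.2).

The decimal values come from a hand quadrature and carry no rigorous error bound. We have not evaluated $\mathcal I_n$ for $n\ge4$, and, like [3], we assume that the form factor series converges. Because the first two terms nearly cancel for the confined quarks, $\mathcal I_4$ may matter for the relative accuracy of $a_2$.

Two further developments suggest themselves. The term (4.2) moves the meson threshold $2m_q$ by $m\lambda/(3\sqrt3)$ and should be included in the spectra of [5, 6]. At $h<0$, the second row of the table predicts the mass of a stable particle, which could be tested by the numerical methods of [7].

## Appendix A. Infinite-momentum limit of (4.4)

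We first let $\varepsilon\to0$ at fixed small $\eta$, and then let $\eta\to0$.

**Regions away from a single pole.** On the support of the measure in (4.4), the squared invariant mass of the intermediate state is $s=(1+\varepsilon\Delta)(1+\Delta)>\Delta$. The $n$-body phase space in two dimensions is $O(s^{-1}\ln^{n-2}s)$. The region $\Delta>\Delta_0$ thus has measure $O(\Delta_0^{-1}\ln^{n-2}\Delta_0)$, uniformly in $\varepsilon$. Away from the poles $|F|$ is bounded, so there the limit can be taken under the integral. This gives the integral in (4.8).

If two or more rapidities are close to zero, then $\xi>1/2$ and $\Delta>1/(2\varepsilon)$. Solving the constraint for a common boost of the other kinks, we get a density that is smooth in these rapidities and of total size $O(\varepsilon\ln^{n-2}\varepsilon)$. Singularities in different rapidities multiply as tensor products, so this region does not contribute in the limit.

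**Neighbourhood of one pole.** Let $z=\theta_1$, and let $\Lambda$ be the other $n-1$ kinks, with invariant mass $M$. Then $\sum_\Lambda x_j=u$ and $\sum_\Lambda x_j^{-1}=M^2/u$. Put
$$
u_0=M\sqrt\varepsilon,\qquad v=(1-e^z)(1+\varepsilon e^{-z}).
$$
The constraint becomes $u-u_0^2/u=v$. Integrating over $u$, we get
$$
u=\frac{v+\sqrt{v^2+4u_0^2}}2,\qquad w=\frac{u}{\sqrt{v^2+4u_0^2}}\cdot\frac1{1+u(e^{-z}-1)/M^2},\tag{A.1}
$$
where $w$ is the resulting weight. The neighbourhoods $|v|<\eta$ of all the poles together contribute $-\frac49\langle\!\langle\int dz\,w\,\mathcal N\rangle\!\rangle$ to (4.4). Here, for a boost-invariant function $\Phi$ of $\Lambda$,
$$
\langle\!\langle\Phi\rangle\!\rangle=\sum_{\text{charges}}\frac1{(n-1)!}\int\prod_{j\in\Lambda}\frac{d\theta_j}{2\pi}\,\frac{\delta(\ln u)}{M^2}\,\Phi.\tag{A.2}
$$
The sets $\Lambda$ with $u_0>\eta$ have vanishing weight as $\varepsilon\to0$, and their $z$-integrals are bounded. We may therefore assume $u_0<\eta$.

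Write $A=F^\mu(\Lambda)$, $B=F^{\bar\mu}(\Lambda)$ and $F^{(j)}=\upsilon^jA+\upsilon^{-j}B$. Then $F^{(a)}+F^{(b)}=-F^{(c)}$, and $F^{(a)}\overline{F^{(b)}}=X+iY$ with
$$
X=-\tfrac12(|A|^2+|B|^2)+2\operatorname{Re}(\upsilon^{-c}A\bar B),\qquad Y=\tfrac{\sqrt3}2(|B|^2-|A|^2).
$$
Charge conjugation of $\Lambda$ exchanges $A$ and $B$ and leaves $u$, $M$ and $w$ unchanged. All terms linear in $Y$ therefore cancel exactly in the average. Omitting the index $n-1$ on $\chi$ and $\tilde\chi$, we also have
$$
2\pi\langle\!\langle X\rangle\!\rangle=\kappa\tilde\chi-\chi,\qquad 2\pi\langle\!\langle|F^{(c)}|^2\rangle\!\rangle=2\chi+\kappa\tilde\chi,\qquad 2\pi\langle\!\langle|F^{(a)}-F^{(b)}|^2\rangle\!\rangle=3(2\chi-\kappa\tilde\chi).\tag{A.3}
$$
Since $\Lambda$ is neutral, the constant phases in (2.2) multiply to one. Equations (2.2), (3.3) and (4.1) then give
$$
L=F^{(a)}\left[1+i\sqrt3\,u+O(u^2+u|z|)\right],\qquad W=\tfrac{\sqrt3}6F^{(c)}+O(|z|+u|\ln u|).\tag{A.4}
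$$

**The finite-part term of (4.3).** From (3.2) and (A.4),
$$
z^2|F|^2=|F^{(a)}-F^{(b)}|^2+\tfrac2{\sqrt3}(3u+z)\,Y+O(u^2)+z\,O(u\ln u)+O(z^2).
$$
The $Y$ term cancels, so no logarithm of $\varepsilon$ appears.

The remainders, including those from the second factor of $w$, contribute $O(u_0\ln u_0)$ from $|v|\lesssim u_0$, as is seen by rescaling $v$ by $u_0$. For larger $|v|$ they are $O(\ln|v|)$ after division by $z^2$. Their total is $O(\eta\ln\eta)$.

In the leading term, $dz/z^2=(1+\varepsilon)\,|dv|\,[v^{-2}+O(1)]$. There is no $1/v$ term, because the residue of a differential does not depend on the coordinate. The first factor of $w$ equals $\frac12$ plus an odd function of $v$, so
$$
\mathrm{f.p.}\int_{-\eta}^{\eta}\frac{dv}{v^2}\,\frac{u}{\sqrt{v^2+4u_0^2}}=-\frac1\eta.\tag{A.5}
$$
With (A.3), this gives the $1/\eta$ term of (4.8). At $\varepsilon=0$ we have $v=1-x_1$, so the cutoffs agree. The estimate of the remainders also shows that the limit $\eta\to0$ in (4.8) exists.

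**The two delta terms of (4.3).** By (A.4),
$$
\operatorname{Im}(L\bar R)=Y+\sqrt3\,uX+O(u^2+u|z|).
$$
At $z=0$, equation (A.1) gives $u=u_0$, $w=\frac12$ and $-\partial_z(wu)=\frac12+O(u_0)$. The error terms are $O(u_0\ln u_0)$. Their average vanishes as $\varepsilon\to0$, because $\langle\!\langle M\ln M\rangle\!\rangle$ is finite. The two terms therefore contribute
$$
-\frac{8\pi}9\left\langle\!\!\left\langle\tfrac{\sqrt3}2\operatorname{Re}\!\left(F^{(a)}\overline{F^{(b)}}\right)+\tfrac12\operatorname{Re}\!\left[(F^{(a)}+F^{(b)})\bar W\right]\right\rangle\!\!\right\rangle.\tag{A.6}
$$
The factor $1/9$ comes from $h\sigma_3=\lambda\mathcal O/3$. For a perturbation $\tau\int\mathcal O\,dx$, the prefactor of the contribution to $m^2$ is $-8\pi\tau^2$.

Inserting (A.3) and (A.4) into (A.6), we find
$$
-\frac49\left[\frac{\sqrt3}2(\kappa\tilde\chi-\chi)-\frac{\sqrt3}{12}(2\chi+\kappa\tilde\chi)\right]=\frac{\sqrt3}{27}(8\chi-5\kappa\tilde\chi).
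$$
This completes the derivation of (4.7).

## Appendix B. Estimate of the integrals (4.11)

Divide the triangle by the lines $x_j=\frac12$. In the corner $x_1>\frac12$, put $x_2=ut$ and $x_3=u(1-t)$. After integration over $t$, the integrand in $u$ has the form $g(1,-1)^2\phi(u)/u^2$, where $g(1,-1)^2\approx3.200$. At $u=0$,
$$
\phi_{\mathcal A}(0)=2\int_0^1g(t,1-t)^2\,t^{2/3}dt,\qquad \phi_{\mathcal B}(0)=\int_0^1g(t,1-t)^2\,[t(1-t)]^{1/3}dt.
$$
These two numbers also give $\chi_2=C^2\phi_{\mathcal A}(0)/4\pi$ and $\tilde\chi_2=C^2\phi_{\mathcal B}(0)/2\pi$, with $C^2\approx0.9375$.

We evaluated the moments of the two weights above by a six-point Gauss rule. The remaining factors were interpolated at five equidistant values of $t$. This gives:

| $u$ | $0$ | $1/8$ | $1/4$ | $3/8$ | $1/2$ |
|---|---|---|---|---|---|
| $\phi_{\mathcal A}$ | 0.5196 | 0.4823 | 0.3788 | 0.2299 | 0.0993 |
| $\phi_{\mathcal B}$ | 0.2112 | 0.1965 | 0.1559 | 0.0982 | 0.0472 |

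The finite part is
$$
\mathrm{f.p.}\int_0^{1/2}\frac{\phi(u)}{u^2}\,du=-2\phi(0)+\int_0^{1/2}\frac{\phi(u)-\phi(0)}{u^2}\,du.
$$
At small $u$ the last integrand behaves as $\frac{\sqrt3}{\pi}\phi(0)\ln u+\gamma$, with $\gamma_{\mathcal A}\approx-1.59$ and $\gamma_{\mathcal B}\approx-0.62$. We integrated the logarithm exactly and the rest by Boole's rule. The other two regions need no subtraction and are small.

| Region | $x_1>\frac12$ or $x_2>\frac12$ | $x_3>\frac12$ | all $x_j<\frac12$ | Total |
|---|---|---|---|---|
| $\mathcal A$ | $-13.83$ | $0.36$ | $0.13$ | $-13.34$ |
| $\mathcal B$ | $-5.53$ | $0.11$ | $0.06$ | $-5.35$ |

Two known numbers serve as checks. Our values of $\chi_2$ and $\tilde\chi_2$ give $\chi_T/\chi_L\approx0.327$, the two-kink result of [18]. In the IFT, the analogue of (4.11) is
$$
\mathrm{f.p.}\iint dx_1dx_2\,\prod_j\frac{(1+x_j)^2}{(1-x_j)^5}\prod_{i<j}(x_i-x_j)^2=-24\pi^2a_{2,3}^{\rm IFT}.
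$$
The same subdivision and rule in $u$ give about $-16.8$ for it. The exact value $a_{2,3}^{\rm IFT}=\frac1{16}+\frac1{12\pi^2}$ of [3] corresponds to $-16.80$.

## References

1. B. M. McCoy, T. T. Wu, Phys. Rev. D 18 (1978) 1259.
2. P. Fonseca, A. Zamolodchikov, arXiv:hep-th/0309228; arXiv:hep-th/0612304.
3. S. B. Rutkevich, *Radiative corrections to the quark masses in the ferromagnetic Ising and Potts field theories*, arXiv:1706.05281.
4. G. Delfino, P. Grinza, arXiv:0706.1020.
5. S. B. Rutkevich, arXiv:0907.3697.
6. S. B. Rutkevich, arXiv:1408.1818.
7. L. Lepori, G. Z. Tóth, G. Delfino, arXiv:0909.2192; M. Lencsés, G. Takács, arXiv:1506.06477.
8. *Confinement in the three-state Potts quantum spin chain in extreme ferromagnetic limit*, arXiv:2508.20821.
9. G. Delfino, G. Mussardo, P. Simonetti, Nucl. Phys. B 473 (1996) 469.
10. G. Takács, arXiv:0907.2109; B. Pozsgay, G. Takács, arXiv:1008.3810.
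11. M. Burkardt, Phys. Rev. D 47 (1993) 4628; A. L. Fitzpatrick, E. Katz, Y. Xin, arXiv:2311.16290.
12. R. Köberle, J. A. Swieca, Phys. Lett. B 86 (1979) 209.
13. A. N. Kirillov, F. A. Smirnov, preprint, Institute for Theoretical Physics, Kiev (1988); reviewed in Section 4 of [3].
14. H. Babujian, A. Foerster, M. Karowski, arXiv:hep-th/0510062; V. A. Fateev, V. V. Postnikov, Y. P. Pugai, arXiv:hep-th/0601073.
15. G. Delfino, P. Simonetti, J. L. Cardy, Phys. Lett. B 387 (1996) 327.
16. G. Delfino, J. Viti, arXiv:1206.4959.
17. Al. B. Zamolodchikov, Nucl. Phys. B 342 (1990) 695.
18. G. Delfino, G. T. Barkema, J. Cardy, arXiv:cond-mat/9908453; see also Appendix B of arXiv:hep-th/0511168.
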